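\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amssymb,amsmath,amsfonts}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{State-Independent Uncertainty Relations for Arbitrary Sets of Lie-Algebra Observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tight state-independent bound on a sum of variances is known for a compact semisimple Lie algebra when all generators are included with equal weights. We remove both restrictions. For arbitrary observables in the algebra we prove an explicit bound that holds in every nontrivial irreducible representation and reduces to the known one for equal weights. We then determine the exact leading term of the optimal bound. For highest weight $N\Lambda$ it either stays bounded or grows as $\nu N^{2/s}$, where the integer $s$ is read off from nested commutators and $\nu$ is the infimum of the ground-state energies of a family of model Hamiltonians. Every integer $s\geq2$ occurs for bosons in a chain of modes. For two spin components we identify the constant in the $j^{2/3}$ law of planar squeezing.
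\end{abstract}
\maketitle

The variances of observables $A_1,\dots,A_m$ obey Robertson's inequality~\cite{Rob}, which in sum form reads
\begin{equation}\label{rob}
\sum_i\Delta A_i^2\geq\tfrac12\|\Omega\|_1,\qquad
\Omega_{ik}=\langle \ii[A_i,A_k]\rangle .
\end{equation}
Here $\|\cdot\|_1$ is the trace norm, and the inequality follows because the covariance matrix plus $\pm\ii\Omega/2$ is positive semidefinite. For position and momentum the right side equals one. In finite dimensions it depends on the state and can vanish. A state-independent sum-uncertainty relation (SUR) instead bounds
\begin{equation}
C=\min_{\text{states}}\sum_i\Delta A_i^2 .
\end{equation}

Let the observables belong to a compact semisimple Lie algebra $\mathfrak g$, acting in the irreducible representation (irrep) of highest weight $\Lambda$, and write $C=C(\Lambda)$. For an orthonormal basis $\{e_a\}$ of $\mathfrak g$, the main result of de Guise, Maccone, Sanders and Shukla~\cite{dG} is the tight SUR
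\begin{equation}\label{old}
\sum_a\Delta e_a^2\geq2(\Lambda,\delta),
\end{equation}
with $\delta$ half the sum of the positive roots. (Their generators are $\sqrt2\,e_a$.) That coherent states minimize this sum goes back to Delbourgo and Fox~\cite{DF}. Recent work proves (\ref{old}) for all states and tabulates it for every simple algebra~\cite{Hu}, and extends it to tensor products~\cite{WJ}. These results rest on the Casimir operator, so they require the whole basis with equal weights.

An interferometer or an atomic ensemble often gives access to only a few generators. For a given set of matrices, $C$ can be computed or bounded algorithmically~\cite{SDW,GMR,SZ}, but these methods do not give its dependence on the irrep. That dependence has been studied for $\mathfrak{su}(2)$. Dammeier, Schwonnek and Werner found the large-spin uncertainty region on the scale $j$~\cite{DSW}. The minimum of $\Delta J_x^2+\Delta J_y^2$ is invisible on that scale. For it, a Gaussian ansatz gave $0.595275\,j^{2/3}$~\cite{He} and a numerical fit gave $0.569524\,j^{2/3}$~\cite{DSW}. Here we treat any observables in any compact semisimple algebra, with weights absorbed into the $A_i$. As in these works, only preparation uncertainty is considered.

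We state the relations first and derive them afterwards. Elements of $\mathfrak g$ are Hermitian operators with bracket $\ii[\cdot,\cdot]$. A positive multiple of the Killing form gives the scalar product and identifies $\mathfrak g$ with its dual. Let $\ell=\dim\mathfrak g$, and let $c_2=|\Lambda|^2+2(\Lambda,\delta)$ and $h$ be the values of $\sum_ae_a^2$ in the irrep $\Lambda\neq0$ and in the adjoint representation. Coherent states $|\xi\rangle$ are the group translates of the highest-weight state~\cite{Per}. Their means $\xi(Y)=\langle\xi|Y|\xi\rangle$ form the coadjoint orbit $\mathcal O_\Lambda$, and $\mathcal O_{N\Lambda}=N\mathcal O_\Lambda$. The smallest Robertson bound among coherent states is
\begin{equation}
S(\Lambda)=\min_{\xi\in\mathcal O_\Lambda}\tfrac12\|\Omega(\xi)\|_1 .
\end{equation}
Write $A_i=\sum_aA_{ia}e_a$, and let $w_-$ and $w_+$ be the least and greatest eigenvalues of $W_{ab}=\sum_iA_{ia}A_{ib}$. Let $\gamma$ be the least positive value of $(\Lambda,\alpha)/|\alpha|$ over roots $\alpha$, and put $\kappa_0=2w_+|\delta|/\gamma$.

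Our first result is that every state satisfies
\begin{align}\label{finite}
\sum_i\Delta A_i^2\geq S(\Lambda)&-\sqrt{\ell hc_2(w_+-w_-)}\nonumber\\
&\times\left(\sqrt{w_-+\kappa_0}-\sqrt{w_-}\right).
\end{align}
For an orthonormal basis the correction vanishes and $S=2(\Lambda,\delta)$, so (\ref{old}) is a special case. In the irreps $N\Lambda$ the first term is $NS(\Lambda)$. The correction is $O(1)$ if the observables span $\mathfrak g$, and $O(\sqrt N)$ otherwise.

The second result gives the exact leading term of $C(N\Lambda)$, even when $S=0$. For a string $I=i_1\dots i_r$ of length $|I|=r$, define nested commutators by $A_I=\ii[A_{i_1},A_{i_2\dots i_r}]$. The \emph{order} of $\xi$ is the least $|I|\geq2$ with $\xi(A_I)\neq0$, or infinity if there is none. Let
\begin{equation}
s=\text{largest order of a point of }\mathcal O_\Lambda .
\end{equation}
Finite orders are bounded because $\mathfrak g$ is finite dimensional.

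For $s<\infty$, take the free nilpotent Lie algebra of step $s$, with generators $X_1,\dots,X_m$ and nested brackets $X_I$. Let $\mathcal T$ be the set of linear forms $\eta$ on it such that
\begin{equation}\label{T}
\eta(X_I)=\lim_{N\to\infty}N^{-|I|/s}\xi_N(A_I),\quad 2\leq|I|\leq s,
\end{equation}
for some sequence $\xi_N\in\mathcal O_{N\Lambda}$. The values $\eta(X_i)$ are unrestricted. Taking $\xi_N=N\xi$ with $\xi$ of order $s$ shows that $\mathcal T$ is not empty. Kirillov's construction~\cite{Kir} assigns to $\eta$ a unitary irrep $\pi_\eta$, in which the $X_i$ act as Hermitian differential operators with polynomial coefficients. Let $\mathcal E(\eta)$ be the infimum of $\langle\sum_iX_i^2\rangle$ over smooth unit vectors of $\pi_\eta$. Then
\begin{equation}\label{main}
\lim_{N\to\infty}\frac{C(N\Lambda)}{N^{2/s}}
=\nu:=\inf_{\eta\in\mathcal T}\mathcal E(\eta),\qquad0<\nu<\infty .
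\end{equation}
If $s=\infty$, then $C(N\Lambda)$ is bounded.

Three consequences will be worked out. First, for all observables,
\begin{equation}\label{linear}
\lim_{N\to\infty}C(N\Lambda)/N=S(\Lambda),
\end{equation}
so the leading term of (\ref{finite}) cannot be improved. Second, for spin $j$,
\begin{align}\label{planar}
&\lim_{j\to\infty}j^{-2/3}\min\left(\Delta J_x^2+\Delta J_y^2\right)\nonumber\\
&\qquad=\inf_{\beta\in\mathbb R}\ \inf\operatorname{spec}
\left[p^2+(x^2/2-\beta)^2\right].
\end{align}
Third, take $N$ bosons in $n\geq2$ modes, with hopping energy $T=\sum_{k<n}(b_k^\dagger b_{k+1}+b_{k+1}^\dagger b_k)$, end population $P=b_1^\dagger b_1$ and current $\mathcal J=\ii[T,P]$. There are $\nu_n,\nu_n'>0$ such that
\begin{align}
\min(\Delta T^2+\Delta P^2)&\sim\nu_nN^{2/(2n-1)},\label{odd}\\
\min(\Delta T^2+\Delta P^2+\Delta\mathcal J^2)&\sim\nu_n'N^{2/(2n-2)}.\label{even}
\end{align}
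The possible positive growth exponents are therefore exactly $1,\frac23,\frac12,\frac25,\dots$.

We start with the proof of (\ref{finite}). Variances are concave, so pure states suffice. For a state $\psi$ let $\mu_a=\langle e_a\rangle$ and $\omega_{ab}=\langle\ii[e_a,e_b]\rangle$, and let $\Gamma$ be the real covariance matrix of the $e_a$. Then $\sum_i\Delta A_i^2=\tr W\Gamma$. The excess over the bound (\ref{old}) is
\begin{equation}
t=\tr\Gamma-2(\Lambda,\delta)=|\Lambda|^2-|\mu|^2 .
\end{equation}
The idea is to add a penalty $\kappa t$ that pushes $\mu$ towards $\mathcal O_\Lambda$, and then to bound the cost of the penalty.

A group rotation takes $\mu$ to a point $\mu^+$ of the dominant chamber, which is an average of weights of the irrep. By the Poincar\'e--Birkhoff--Witt theorem, the irrep is generated from its highest-weight state by the lowering operators with $(\Lambda,\alpha)>0$. Hence $\Lambda-\mu^+$ is a nonnegative combination of those roots, and
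\begin{equation}
\gamma|\Lambda-\mu^+|\leq(\Lambda,\Lambda-\mu^+)
\leq(\Lambda+\mu^+,\Lambda-\mu^+)=t .
\end{equation}
So $\mu$ is within $t/\gamma$ of $\mathcal O_\Lambda$. Apart from zeros, the eigenvalues of $\omega$ are $\ii(\mu^+,\alpha)$ with $\alpha$ a root, which gives
\begin{equation}\label{om}
\tfrac12\|\omega\|_1=2(\mu^+,\delta)\leq2(\Lambda,\delta).
\end{equation}
The equality holds for any vector $\mu$. It shows that the seminorm $\frac12\|\Omega(\mu)\|_1$ is at most $2w_+|\delta||\mu|$. Inequality (\ref{rob}) now yields $\tr W\Gamma\geq S-\kappa_0t$. In terms of
\begin{equation}
G(\kappa)=\min_\psi(\tr W\Gamma+\kappa t),
\end{equation}
we have $G(0)=C$ and $G(\kappa_0)\geq S$.

Let $\psi$ be a minimizer for some $\kappa>0$. It is a ground state of
$H=\sum_{ab}(W+\kappa)_{ab}(e_a-\mu_a)(e_b-\mu_b)$,
because in any other state, with means $\mu'$ and covariance $\Gamma'$,
\[
\tr(W+\kappa)\Gamma'=\langle H\rangle-(\mu'-\mu)^{\mathsf T}(W+\kappa)(\mu'-\mu).
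\]
Apply this identity to the normalized state $\psi+\epsilon(e_c-\mu_c)\psi$, for which $\mu'_a-\mu_a=2\epsilon\Gamma_{ac}+O(\epsilon^2)$. Minimality at order $\epsilon^2$ requires
\begin{equation}\label{second}
4[\Gamma(W+\kappa)\Gamma]_{cc}\leq\tfrac12\langle[e_c,[H,e_c]]\rangle .
\end{equation}
For $Y\in\mathfrak g$, expanding the double commutator gives
\[
\tfrac12\sum_c\langle[e_c,[(Y-\langle Y\rangle)^2,e_c]]\rangle=Q(Y)-h\Delta Y^2,
\]
where $Q(Y)=\sum_c\langle(\ii[e_c,Y])^2\rangle$ is a nonnegative quadratic form of trace $hc_2$. Summed over $c$, the right side of (\ref{second}) is thus $\tr(W+\kappa)(Q-h\Gamma)$.

Split $W+\kappa$ into $w_-+\kappa$ and a positive semidefinite remainder of norm $w_+-w_-$. With $\|\cdot\|_2$ the Hilbert--Schmidt norm, $\tr(Q-h\Gamma)=h|\mu|^2=\|\omega\|_2^2$, so
\begin{equation}\label{hs}
4\|\Gamma\|_2^2-\|\omega\|_2^2\leq\frac{hc_2(w_+-w_-)}{w_-+\kappa}.
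\end{equation}
Let $|\omega|=(\omega^{\mathsf T}\omega)^{1/2}$. The matrices $\Gamma+\ii\omega/2$ and $|\omega|-\ii\omega$ are positive semidefinite, and the trace of their product gives $\tr\Gamma|\omega|\geq\frac12\|\omega\|_2^2$. The left side of (\ref{hs}) is therefore at least $4\|\Gamma-\frac12|\omega|\|_2^2$. By (\ref{om}), $\tr(\Gamma-\frac12|\omega|)\geq t$, and the Cauchy--Schwarz inequality gives
\begin{equation}
t\leq\frac12\sqrt{\frac{\ell hc_2(w_+-w_-)}{w_-+\kappa}} .
\end{equation}
The function $G$ is concave and Lipschitz, and $G'(\kappa)$ equals the value of $t$ at a minimizer wherever the derivative exists. Integration from $0$ to $\kappa_0$ proves (\ref{finite}).

Some correction to $S$ is unavoidable. In the irrep $(2,0)$ of $\mathfrak{su}(3)$, take $\tau$ times the three $\mathfrak{so}(3)$ generators $L_a$, together with two real symmetric matrices $Y_1,Y_2$ that have no common eigenvector. The $\mathfrak{so}(3)$ singlet keeps $C$ bounded as $\tau\to\infty$. A coherent state with $\langle L_a\rangle=\langle\ii[L_a,Y_k]\rangle=0$ for all $a,k$ would come from a real common eigenvector of $Y_1$ and $Y_2$. None exists, so $S\to\infty$.

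We turn to (\ref{main}). The proof contracts the algebra to a nilpotent one, as in the theory of hypoelliptic operators~\cite{RS,HN}. Choose commutators $A_{I_b}$, $m<b\leq d$, of lengths $r_b\geq2$, so that for every $r$ those with $r_b\leq r$ form a basis of $\operatorname{span}\{A_I:2\leq|I|\leq r\}$. Set $r_i=1$ for $i\leq m$. For a scale $R\geq1$ and real shifts $a_i$, define
\begin{equation}
Z_i=(A_i-a_i)/R,\qquad Z_b=A_{I_b}/R^{r_b}.
\end{equation}
By the Jacobi identity,
\[
\ii[Z_b,Z_c]=\sum_{k>m}f_{bc}^kR^{r_k-r_b-r_c}Z_k,
\]
with fixed constants $f_{bc}^k$ that vanish unless $r_k\leq r_b+r_c$. If the $a_i$ are regarded as independent central elements, these are the structure constants of a subalgebra of $\mathfrak g\oplus\mathbb R^m$. As $R\to\infty$ they converge to those of a graded nilpotent algebra $\mathfrak n=\mathbb R^d$, generated by its first $m$ basis vectors.

Put $U(y)=e^{\ii y\cdot Z}$, so that $U(y)U(z)=U(y*_Rz)$ with $*_R$ the Baker--Campbell--Hausdorff product. This product is obtained from the analytic product $*_1$ by the dilation $y_b\mapsto R^{-r_b}y_b$. The $b$th component of $*_1$ contains only monomials of weighted degree at least $r_b$. Hence, on any bounded set, $*_R$ is defined for large $R$ and converges with all derivatives to the product $*$ of the nilpotent group $\mathsf N=(\mathbb R^d,*)$. The same convergence holds for the bi-invariant Haar measures $d_Ry$, normalized at the origin. It also holds for the vector fields $V_i$ that generate left multiplication, which satisfy $V_iU=\ii Z_iU$.

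For a coherent state $|\xi\rangle$ of $N\Lambda$, let $\zeta\in\mathbb R^d$ be the mean of $Z$ and $q(y)$ the variance of $y\cdot Z$. Appendix~A proves the following three facts, with errors uniform in $N$, $\xi$ and $a$ for bounded $y$ and $u$.

(a) The characteristic function is nearly Gaussian:
\[
\langle\xi|U(y)|\xi\rangle=\exp\left[\ii\zeta\cdot y-\tfrac12q(y)\left(1+O(R^{-1})\right)\right].
\]

(b) There are a matrix $\mathsf L$ with $q=\mathsf L\mathsf L^{\mathsf T}$ and coherent states $|\xi_u\rangle$ whose means and variances satisfy
\[
\zeta_u=\zeta+\mathsf Lu+O(R^{-1}),\quad
\sqrt{q_u(y)}=\sqrt{q(y)}+O(R^{-1}).
\]

(c) There is a constant $K$, depending only on $\mathfrak g$, such that for every vector $\phi$
\[
|\langle\phi|y\cdot(Z-\zeta)|\xi\rangle|\leq K\sqrt{q(y)}\,\max_{\xi'}|\langle\phi|\xi'\rangle| .
\]
The left side is zero if $\xi$ itself attains the maximum.

Now let $s<\infty$ and $R=N^{1/s}$, with $\xi$ and $a$ allowed to depend on $N$. A limit of $\zeta$ is a form on $\mathfrak n$ that vanishes in degrees above $s$, and its pullback to the free algebra satisfies (\ref{T}). Every element of $\mathcal T$ arises in this way for suitable $a_i$. Pulling back does not change the operators $X_i$ in the Kirillov irrep, so we identify $\mathcal T$ with the set of limits of $\zeta$.

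Limits along subsequences give the same set. Indeed, for a given $\eta$,
\[
\min_{\xi\in\mathcal O_\Lambda}\sum_{2\leq|I|\leq s}\left(R^{s-|I|}\xi(A_I)-\eta(X_I)\right)^2
\]
is a semialgebraic function of $R$ and is therefore eventually monotone~\cite{BCR}. If it tends to zero along one sequence $R\to\infty$, it does so along all.

Consider any sequence with $\zeta\to\eta$. Pass to a subsequence along which an orthonormal eigenbasis of $q$ converges and the eigenvalues converge in $[0,\infty]$. Let $\mathfrak d$ be spanned by the limiting eigenvectors with eigenvalue zero. Equivalently, $\mathfrak d$ consists of the limits of sequences $z_N$ with $q(z_N)\to0$.

By (a), a convergent sequence $z_N\to z$ has $q(z_N)\to0$ exactly when $|\langle\xi|U(z_N)|\xi\rangle|\to1$. In that case $(U(z_N)-e^{\ii\eta\cdot z})|\xi\rangle\to0$. Multiplying two such unitaries shows that $\mathfrak d$ is a subgroup of $\mathsf N$ and that $e^{\ii\eta\cdot z}$ is a character of it.

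The remaining eigenvalues of $q$ stay away from zero. Every $\theta\perp\mathfrak d$ is thus a limit of $\mathsf Lu$ with $u$ bounded, and (b) gives
\begin{equation}\label{tangent}
\eta+\mathfrak d^\perp\subset\mathcal T .
\end{equation}

The character induces a representation of $\mathsf N$ on functions with
\begin{equation}\label{cov}
F(y*z)=e^{-\ii\eta\cdot z}F(y),\qquad z\in\mathfrak d,
\end{equation}
normed by the invariant measure on $\mathsf N/\mathfrak d$. Up to multiplicities, this representation is the direct integral of the $\pi_{\eta+\theta}$ over Lebesgue measure on $\mathfrak d^\perp$~\cite{CGG}. Kirillov's map is continuous~\cite{Kir}, so it is weakly equivalent to the whole family $\{\pi_{\eta+\theta}\}$.

In any unitary representation $\pi$, the bound $\sum_iX_i^2\geq E$ is equivalent to
$\sum_i\pi(V_i\chi)^\dagger\pi(V_i\chi)\geq E\,\pi(\chi)^\dagger\pi(\chi)$
for all test functions $\chi$. This condition depends only on the weak equivalence class. Therefore
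\begin{equation}\label{model}
\inf_F\frac{\sum_i\|V_iF\|^2}{\|F\|^2}=\inf_{\theta\perp\mathfrak d}\mathcal E(\eta+\theta),
\end{equation}
where $F$ is smooth, obeys (\ref{cov}) and has compact support modulo $\mathfrak d$.

To bound $C$ from above, fix $\eta\in\mathcal T$ and a number $E<\limsup C(N\Lambda)/R^2$. Choose coherent states and shifts with $\zeta\to\eta$. Pass to a subsequence on which $C/R^2\geq E$ and $\mathfrak d$ is defined. Given $\theta\perp\mathfrak d$, choose bounded $u$ with $\mathsf Lu\to\theta$. For a test function $\chi$, use the trial vector
\begin{equation}
\phi_\chi=\int\chi(y)U(y)|\xi_u\rangle\,d_Ry .
\end{equation}
Integration by parts gives $Z_i\phi_\chi=\ii\phi_{V_i\chi}$. Since $\sum_iZ_i^2\geq C/R^2$ for any shifts,
\begin{equation}\label{trial}
\sum_i\|\phi_{V_i\chi}\|^2-E\|\phi_\chi\|^2\geq0 .
\end{equation}
Each norm here has the form
\begin{align*}
\|\phi_\chi\|^2&=\int\Phi_\chi(z)\langle\xi_u|U(z)|\xi_u\rangle\,d_Rz,\\
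\Phi_\chi(z)&=\int\overline{\chi(y)}\chi(y*_Rz)\,d_Ry .
\end{align*}
The functions $\Phi_\chi$ and $\Phi_{V_i\chi}$ converge uniformly, with supports in a fixed compact set. Let $\Psi$ be the limit of $\sum_i\Phi_{V_i\chi}-E\Phi_\chi$.

Along each eigenvector of $q$ whose eigenvalue $\lambda$ diverges, rescale the integration variable by $\lambda^{-1/2}$, and divide (\ref{trial}) by the Jacobian. By (a) and (b), the characteristic function is bounded by a constant times $e^{-q(z)/8}$. Dominated convergence gives
\[
\int_{\mathfrak m}\Psi(z)\,e^{\ii(\eta+\theta)\cdot z-q_\infty(z)/2}\,dz\geq0 .
\]
Here $\mathfrak m\supset\mathfrak d$ is spanned by the limiting eigenvectors with finite eigenvalue, and $q_\infty$ is the limiting form on it. Neither depends on $\theta$.

Average over $\theta\in\mathfrak d^\perp$ with a centered Gaussian of width $\tau$. This replaces $e^{\ii\theta\cdot z}$ by $e^{-\tau^2\operatorname{dist}(z,\mathfrak d)^2/2}$. Normalizing and letting $\tau\to\infty$ leaves $\int_{\mathfrak d}\Psi(z)e^{\ii\eta\cdot z}dz\geq0$. This is the inequality $\sum_i\|V_iF\|^2\geq E\|F\|^2$ for
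\[
F(y)=\int_{\mathfrak d}\chi(y*z)e^{\ii\eta\cdot z}dz .
\]
Every $F$ admitted in (\ref{model}) has this form, so $E\leq\mathcal E(\eta)$. Hence
\begin{equation}\label{upper}
\limsup C(N\Lambda)/R^2\leq\nu<\infty .
\end{equation}

The bound $\limsup C/R^2\leq\mathcal E(\eta)$ used only $R\to\infty$ and the convergence of $\zeta$. If $s=\infty$, a point of infinite order gives $\zeta=0$ for every $R$, and $\mathcal E(0)=0$. If $C(N\Lambda)$ were unbounded, the choice $R^2=C(N\Lambda)$ along a subsequence would contradict this bound. That settles the case $s=\infty$.

To bound $C$ from below, pass to a subsequence on which $E_N=C(N\Lambda)/R^2$ tends to its lower limit $E$. Let $\psi$ be a minimizing state and $a_i$ its means, so that $\sum_iZ_i^2\psi=E_N\psi$. Let $|\xi\rangle$ be a coherent state of largest overlap with $\psi$, and set
\begin{equation}
F_N(y)=\frac{\langle\xi|U(y)^\dagger|\psi\rangle}{\langle\xi|\psi\rangle}.
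\end{equation}
The denominator is nonzero because coherent states span the irrep. Then
\[
|F_N|\leq1=F_N(0),\qquad-\sum_iV_i^2F_N=E_NF_N,
\]
and $\nabla F_N(0)=-\ii\zeta$ by the last part of (c).

We now use H\"ormander's estimates~\cite{Hor} in their parameter-dependent form~\cite{CHT}. If vector fields converge locally with all derivatives to bracket-generating ones, and $E_N$ is bounded, then uniformly bounded solutions of this equation have all derivatives uniformly bounded on compact sets. Along a further subsequence, $F_N$ therefore converges with all derivatives to a function $F$ on $\mathsf N$ with
\begin{equation}\label{limit}
|F|\leq1=F(0),\qquad-\sum_iV_i^2F=EF .
\end{equation}
In particular $\zeta\to\eta=\ii\nabla F(0)$, so $\eta\in\mathcal T$, and we may define $\mathfrak d$ as above. Fact (c) with $\phi=U(y)^\dagger\psi$ gives
\[
\left|\partial_\epsilon F_N(y*_R\epsilon z)|_{\epsilon=0}+\ii\zeta\cdot z\,F_N(y)\right|\leq K\sqrt{q(z)} .
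\]
Taking $z=z_N$ with $q(z_N)\to0$ shows that $F$ obeys (\ref{cov}).

The function $F$ need not be normalizable, so we apply Shnol's cutoff argument. The vector fields $V_i$ define the Carnot--Carath\'eodory distance on $\mathsf N/\mathfrak d$. Its balls about the base point are compact, and their volume grows polynomially because $\mathsf N$ is nilpotent. Let $M(\rho)>0$ be the integral of $|F|^2$ over the ball of radius $\rho$. Polynomial growth implies that $M(2\rho)/M(\rho)$ is bounded along some sequence $\rho\to\infty$.

Take a Lipschitz cutoff $g$ that equals $1$ up to radius $\rho$, vanishes beyond $2\rho$, and has $\sum_i(V_ig)^2\leq\rho^{-2}$. Integration by parts with (\ref{limit}) gives
\[
\frac{\sum_i\|V_i(gF)\|^2}{\|gF\|^2}\leq E+\frac{M(2\rho)}{\rho^2M(\rho)} .
\]
After mollification, $gF$ is admissible in (\ref{model}). Together with (\ref{tangent}), this gives $E\geq\inf_\theta\mathcal E(\eta+\theta)\geq\nu$. With (\ref{upper}), the limit in (\ref{main}) is proved.

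It remains to show that $\nu>0$. Suppose that $E=0$. Composing $F$ with a dilation $y_b\mapsto\rho^{r_b}y_b$ gives another solution of (\ref{limit}), so the same derivative estimate bounds $\rho^{r_b}|\eta_b|$ for all $\rho$. Thus $\eta=0$. By (\ref{T}), a limit point of $\xi/N$ in $\mathcal O_\Lambda$ then has order greater than $s$, which is impossible. This completes the proof of (\ref{main}).

We now evaluate the formula in examples. If $s=2$, the set $\mathcal T$ fixes the brackets $X_{ik}$ to be the numbers $\Omega_{ik}(\xi)$ for some $\xi\in\mathcal O_\Lambda$. Let $\pm\ii\sigma_k$, with $\sigma_k>0$, be the nonzero eigenvalues of $\Omega(\xi)$. An orthogonal change of generators turns the $X_i$ into pairs $\sqrt{\sigma_k}\,x_k$, $\sqrt{\sigma_k}\,p_k$ and constants. The constants can be set to zero by the choice of $\eta(X_i)$. The least energy is $\sum_k\sigma_k=\frac12\|\Omega(\xi)\|_1$, so $\nu=S(\Lambda)$. If $s>2$, then $S(\Lambda)=0$ and $C(N\Lambda)=o(N)$. This proves (\ref{linear}).

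For $\mathfrak{su}(2)$ with weights $w_1\geq w_2\geq w_3$ on the three variances, $S=j\sqrt{w_2w_3}$, in agreement with the large-spin analysis of Ref.~\cite{DSW}.

For two observables, $\xi(A_{12})$ averages to zero over the connected orbit, so it vanishes somewhere and $s\geq3$. Hence no pair of observables in a compact semisimple algebra has a bound that grows faster than $N^{2/3}$.

For $A_1=J_x$ and $A_2=J_y$, we have $A_{12}=-J_z$, $A_{112}=-J_y$ and $A_{212}=J_x$. Thus $s=3$, with the points of order three on the equator. A constant factor in $R$ does not affect the proof, so take $R=j^{1/3}$. Then $\mathcal T$ consists of the forms with $\eta(X_{212})^2+\eta(X_{112})^2=1$, and a rotation of the two generators sets $\eta(X_{212})=1$. The Kirillov irreps with these central values are
\[
X_1=\beta-x^2/2,\qquad X_2=p,\qquad\beta\in\mathbb R,
\]
which proves (\ref{planar}).

The operator in (\ref{planar}) is Montgomery's quartic oscillator~\cite{Mon}. Its minimal energy is known numerically to be about $0.57$~\cite{Hel}, consistent with the fit of Ref.~\cite{DSW}. Centered Gaussian wave functions give $3\cdot2^{2/3}/8\approx0.595$, the value of Ref.~\cite{He}. That value is strictly too large, because a Gaussian is not an eigenfunction of this operator.

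For the bosonic chain, Appendix~B shows that $s=2n-1$ for $(T,P)$ and $s=2n-2$ for $(T,P,\mathcal J)$. Relations (\ref{odd}) and (\ref{even}) follow from (\ref{main}).

These relations also give entanglement criteria through the argument of Hofmann and Takeuchi~\cite{HT}. Take $k\geq2$ subsystems, each carrying the irrep $N\Lambda$, and let $A_i^{\rm tot}$ be the collective observables. Variances add on product states and are concave, so every fully separable state obeys
\begin{equation}\label{ent}
\sum_i\Delta(A_i^{\rm tot})^2\geq k\,C(N\Lambda).
\end{equation}
The equal-weight bound (\ref{old}) is additive in the highest weight, so with it no state in the top component $kN\Lambda$ violates (\ref{ent}). For $3\leq s<\infty$, by contrast, $C(kN\Lambda)/[kC(N\Lambda)]\to k^{2/s-1}<1$. Every such set of observables therefore detects entanglement within that component at large $N$. This extends the planar spin criterion of Ref.~\cite{He}.

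In summary, the SUR (\ref{old}) is the equal-weight case of the explicit relation (\ref{finite}), and (\ref{main}) gives the exact leading term of the optimal bound for arbitrary observables whenever that bound grows. The asymptotic law has close relatives in analysis. The trace norm in (\ref{linear}) is the quantity in Melin's inequality~\cite{Mel}, which Deleporte proved for Toeplitz operators with a fixed symbol~\cite{Del}. Exponents $2/s$ occur for magnetic Laplacians whose field vanishes to finite order~\cite{Mon,MS}. Limit sets such as $\mathcal T$ were introduced by Helffer and Nourrigat to characterize maximal hypoellipticity~\cite{HN,AMY}. The problem here differs in that the state is confined to one irrep and the means are optimized as well.

Several questions remain. We have no rate of convergence in (\ref{main}), and we have not evaluated $\nu_n$ or $\nu_n'$ for $n\geq3$. Noncompact algebras, including the continuous series of $\mathfrak{su}(1,1)$ raised in Ref.~\cite{dG}, are not covered.

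\section{APPENDIX A: Coherent-state estimates (a), (b) and (c)}

Write $y\cdot Z$ as a scalar plus an element $Y\in\mathfrak g$. For bounded $y$ we have $|Y|=O(R^{-1})$.

A coherent state of $N\Lambda$ is the $N$th tensor power of a coherent state of $\Lambda$. In the latter, with $\tilde Y=Y-\langle Y\rangle$, Taylor's theorem gives
\[
\left|\langle e^{\ii\tilde Y}\rangle-1+\tfrac12\Delta Y^2\right|\leq\tfrac16\|\tilde Y\|\Delta Y^2 .
\]
Taking the logarithm and multiplying by $N$ proves (a).

For (b) and (c), rotate $|\xi\rangle$ to the highest-weight state. Normalize the root operators $E_{\pm\alpha}$ as $\mathfrak{su}(2)$ ladder operators. For $\alpha>0$, the state $|\xi\rangle$ is the top state of a multiplet of spin $n_\alpha/2$, where $n_\alpha=2N(\Lambda,\alpha)/|\alpha|^2$. Only roots with $n_\alpha>0$ are needed. The vectors $E_{-\alpha}|\xi\rangle$ are orthogonal with squared norms $n_\alpha$, and
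\begin{align}
(Y-\xi(Y))|\xi\rangle&=\sum_\alpha v_\alpha E_{-\alpha}|\xi\rangle,\nonumber\\
\Delta Y^2&=\sum_\alpha n_\alpha|v_\alpha|^2 \label{roots}
\end{align}
for coefficients $v_\alpha$ linear in $Y$.

Let the $B_k$ be the operators $(E_{-\alpha}+E_\alpha)/(2\sqrt{n_\alpha})$ and $\ii(E_{-\alpha}-E_\alpha)/(2\sqrt{n_\alpha})$. The corresponding values of $\xi(\ii[Y,B_k])$ are $\sqrt{n_\alpha}\operatorname{Im}v_\alpha$ and $-\sqrt{n_\alpha}\operatorname{Re}v_\alpha$. Defining $\mathsf L$ by $y\cdot\mathsf Lu=\xi(\ii[Y,u\cdot B])$ therefore gives $q=\mathsf L\mathsf L^{\mathsf T}$.

Put $|\xi_u\rangle=e^{\ii u\cdot B}|\xi\rangle$. Since $|B_k|=O(N^{-1/2})$, we have, in the norm of $\mathfrak g$,
\[
e^{-\ii u\cdot B}Ye^{\ii u\cdot B}=Y+\ii[Y,u\cdot B]+O(|Y|/N).
\]
In a coherent state, any $Y'\in\mathfrak g$ has mean $O(N|Y'|)$ and standard deviation $O(\sqrt N|Y'|)$. The standard deviation is a seminorm in $Y'$. Both estimates in (b) follow.

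For (c), let $M_0=\max_{\xi'}|\langle\phi|\xi'\rangle|$. For complex $z$, the vector $e^{zE_{-\alpha}}|\xi\rangle$ is $(1+|z|^2)^{n_\alpha/2}$ times a coherent state. Cauchy's estimate on the circle $|z|=n_\alpha^{-1/2}$ gives
\[
|\langle\phi|E_{-\alpha}|\xi\rangle|\leq\sqrt{e\,n_\alpha}\,M_0 .
\]
Equation (\ref{roots}) and the Cauchy--Schwarz inequality prove (c) with $K=\sqrt{e\ell}$. If $\xi$ attains the maximum, the modulus of the overlap is stationary under rotations generated by $vE_{-\alpha}+\bar vE_\alpha$ for every complex $v$. This forces $\langle\phi|E_{-\alpha}|\xi\rangle=0$, which gives the last assertion.

\section{APPENDIX B: Derivation of the exponents in (\ref{odd}) and (\ref{even})}

Here $\mathfrak g=\mathfrak{su}(n)$ and $\Lambda=(1,0,\dots,0)$, so every unit vector $\phi\in\mathbb C^n$ is coherent. We use the same letters for the one-particle matrices, so that $P=|1\rangle\langle1|$. Its trace affects neither variances nor commutators. Let $k$ be the first site with $\phi_k\neq0$.

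Suppose that $k\geq2$. Then $PT^r\phi=0$ for $r<k-1$. A product of $T$'s and $P$'s that contains $P$ thus has zero mean unless it has at least $2k-2$ factors $T$. A commutator in $(T,P)$ with nonzero mean must therefore have length at least $2k-1$.

Expanding $\mathcal J$ produces one $T$ and one $P$. A commutator in $(T,P,\mathcal J)$ of length $r$ thus yields products with at most $r$ factors $T$, and a nonzero mean needs $r\geq2k-2$.

Both lengths are attained. Only the middle term of the binomial expansion of $\operatorname{ad}_T^{2k-2}P$ contributes to its mean, so
\[
\langle\operatorname{ad}_T^{2k-2}P\rangle=(-1)^{k-1}\binom{2k-2}{k-1}|\phi_k|^2\neq0,
\]
and $\operatorname{ad}_T^{2k-2}P=-\ii\operatorname{ad}_T^{2k-3}\mathcal J$. The orders of $\phi$ for the two sets are therefore $2k-1$ and $2k-2$. They are largest at $k=n$.

Suppose that $k=1$. If $\phi_2\neq0$, one of $[T,P]$ and $[P,\mathcal J]$ has nonzero mean, so the orders are at most $3$ and $2$. If $\phi_2=0$, consider
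\[
D=[T,[T,P]]=2|1\rangle\langle1|-2|2\rangle\langle2|+|1\rangle\langle3|+|3\rangle\langle1|,
\]
where the last two terms are absent for $n=2$. For $n=2$ its mean is nonzero, and the orders are again at most $3$ and $2$. For $n\geq3$, the means of $D$ and $[P,[P,D]]$ differ by $2|\phi_1|^2$. One of them is nonzero, so the orders are at most $5$ and $4$.

In no case do the orders exceed their values at $k=n$. Hence $s=2n-1$ for $(T,P)$ and $s=2n-2$ for $(T,P,\mathcal J)$.

\begin{thebibliography}{99}
\bibitem{Rob} H. P. Robertson, Phys. Rev. \textbf{34}, 163 (1929); \textbf{46}, 794 (1934).
\bibitem{dG} H. de Guise, L. Maccone, B. C. Sanders, and N. Shukla, Phys. Rev. A \textbf{98}, 042121 (2018), arXiv:1804.06794.
\bibitem{DF} R. Delbourgo and J. R. Fox, J. Phys. A \textbf{10}, L233 (1977).
\bibitem{Hu} X. Hu, N. Jing, J. Zhang, and Y. Xiao, arXiv:2610.03661.
\bibitem{WJ} Y. Wang and N. Jing, arXiv:2608.22656.
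\bibitem{SDW} R. Schwonnek, L. Dammeier, and R. F. Werner, Phys. Rev. Lett. \textbf{119}, 170404 (2017).
\bibitem{GMR} P. Giorda, L. Maccone, and A. Riccardi, Phys. Rev. A \textbf{99}, 052121 (2019).
\bibitem{SZ} K. Szyma\'nski and K. \.Zyczkowski, J. Phys. A \textbf{53}, 015302 (2020).
\bibitem{DSW} L. Dammeier, R. Schwonnek, and R. F. Werner, New J. Phys. \textbf{17}, 093046 (2015).
\bibitem{He} Q. Y. He, S.-G. Peng, P. D. Drummond, and M. D. Reid, Phys. Rev. A \textbf{84}, 022107 (2011).
\bibitem{Per} A. Perelomov, \emph{Generalized Coherent States and Their Applications} (Springer, 1986).
\bibitem{Kir} A. A. Kirillov, Russ. Math. Surv. \textbf{17}(4), 53 (1962).
\bibitem{RS} L. P. Rothschild and E. M. Stein, Acta Math. \textbf{137}, 247 (1976).
\bibitem{HN} B. Helffer and J. Nourrigat, \emph{Hypoellipticit\'e maximale pour des op\'erateurs polyn\^omes de champs de vecteurs} (Birkh\"auser, 1985).
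\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real Algebraic Geometry} (Springer, 1998).
\bibitem{CGG} L. Corwin, F. P. Greenleaf, and G. Gr\'elaud, Trans. Am. Math. Soc. \textbf{304}, 549 (1987).
\bibitem{Hor} L. H\"ormander, Acta Math. \textbf{119}, 147 (1967).
\bibitem{CHT} Y. Colin de Verdi\`ere, L. Hillairet, and E. Tr\'elat, arXiv:2004.06461, Theorem B.1.
\bibitem{Mon} R. Montgomery, Commun. Math. Phys. \textbf{168}, 651 (1995).
\bibitem{Hel} B. Helffer, Colloq. Math. \textbf{118}, 391 (2010); see also B. Helffer and M. L\'eautaud, arXiv:2209.13923.
\bibitem{HT} H. F. Hofmann and S. Takeuchi, Phys. Rev. A \textbf{68}, 032103 (2003).
\bibitem{Mel} A. Melin, Ark. Mat. \textbf{9}, 117 (1971).
\bibitem{Del} A. Deleporte, arXiv:1610.05902.
\bibitem{MS} G. Marinescu and N. Savale, arXiv:1811.00992.
\bibitem{AMY} I. Androulidakis, O. Mohsen, and R. Yuncken, arXiv:2201.12060.
\end{thebibliography}
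\end{document}
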